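\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\mathfrak b}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cusp}{\textup{cusp}}
\newcommand{\sd}{\textup{sd}}
\newcommand{\Ind}{\textup{Ind}}

\title{Endoscopy and the self-dual cohomology of $SL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the number of self-dual cohomological cuspidal representations of $GL(n)/\Q$ of principal level $q$, when $q$ has no small prime factor. We deduce that the self-dual part of the cuspidal cohomology of $\Gamma(q) \subset SL(n,\Z)$ grows like an explicit power of the volume, with an exponent that tends to $3/4$ with $n$. The proof uses Arthur's classification, together with a level structure on classical groups that detects each generic representation of bounded depth exactly once.
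\end{abstract}

\maketitle

\section{Introduction}

Let $n \ge 2$, and let $\Gamma(q) \subset SL(n,\Z)$ be the principal congruence subgroup of level $q$. Its index is $V(q) \asymp q^{n^2-1}$. Let $h^i_\cusp(q)$ be the dimension of the cuspidal part of $H^i(\Gamma(q),\C)$. This vanishes unless
\begin{equation}
\label{range}
\lfloor n^2/4 \rfloor \le i \le \lfloor n^2/4 \rfloor + \lfloor (n-1)/2 \rfloor,
\end{equation}
and our subject is its growth with $q$ in these degrees.

When $n = 2$, the Euler characteristic gives $h^1_\cusp(q) \asymp V(q)$. When $n \ge 3$, the group $SL(n,\R)$ has no discrete series, the Euler characteristic is zero, and the order of growth is an open problem. Savin \cite{Sa} showed that it is sublinear in towers, and Calegari and Emerton \cite{CE} saved a factor of $q$ when $q$ is a power of a fixed prime. In the other direction, Borel, Labesse and Schwermer \cite{BLS} proved that cuspidal cohomology exists at some level. For even $n$, Kionke \cite{Ki} used Lefschetz numbers to bound the total Betti number, cuspidal or not, below by a multiple of $V(q)^{n/(2n-2)}$. There are also counts of symmetric power lifts from $GL(2)$; see \cite{MM} and the references there.

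The largest known supply of cuspidal classes comes from self-dual representations of $GL(n)$, that is, from classical groups. We determine its size. Let $h^i_\sd(q) \le h^i_\cusp(q)$ be the contribution of the self-dual cuspidal representations and their twists by Dirichlet characters modulo $q$; the formula is given in Section \ref{secreduction}. Put
\[
m = \lfloor n/2 \rfloor, \qquad \alpha_n = \frac{n(n-1)/2 + m^2+m}{n^2-1}.
\]
Then $\alpha_3 = 5/8$, $\alpha_4 = 4/5$, and $\alpha_n \to 3/4$. Throughout the paper $p_0$ is a large constant depending only on $n$, and we call $q > 1$ \emph{admissible} if all its prime factors exceed $p_0$.

\begin{theorem}
\label{growththm}
If $i$ satisfies \eqref{range}, and $q$ is admissible and sufficiently large, then
\[
V(q)^{\alpha_n - \epsilon} \ll_\epsilon h^i_\sd(q) \ll_\epsilon V(q)^{\alpha_n + \epsilon}.
\]
In particular, $h^i_\cusp(q) \gg_\epsilon V(q)^{\alpha_n - \epsilon}$.
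\end{theorem}

This follows from a count of the representations themselves. Let $K(q) \subset GL(n,\widehat{\Z})$ be the principal congruence subgroup, and say that $\pi$ has \emph{level $q$} if $\pi_f^{K(q)} \neq 0$. Let $\cS(q)$ be the set of self-dual cuspidal representations of $GL(n,\A)$ that have level $q$, trivial central character, and cohomology with trivial coefficients. Define
\[
I(q) = q^{m^2+m} \prod_{p | q} \prod_{j=1}^m (1 - p^{-2j}), \qquad c_n = \frac{\tau_n}{2^m} \prod_{j=1}^m |\zeta(1-2j)|,
\]
where $\tau_n = 2$ for even $n$ and $\tau_n = 1$ for odd $n$.

\begin{theorem}
\label{countthm}
For admissible $q$ we have $\# \cS(q) = c_n I(q) ( 1 + O_\epsilon(q^{-1/2+\epsilon}) )$.
\end{theorem}

Theorem \ref{mainthm} gives the version with coefficients. When $n = 2$ and $q$ is prime, the main term is $(q^2-1)/12$, in agreement with the number of weight two newforms of level dividing $q^2$.

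Self-dual representations have been counted at level one by Chenevier and Renard \cite{CR} and Ta\"ibi \cite{Ta}, and at fixed conductor and growing weight by Dalal and Gerbelli-Gauthier \cite{DGG}. Limit multiplicity theorems on classical groups do allow the level to grow. However, they weight each representation by the dimension of its fixed vectors, and this varies within the family.

We prove no upper bound for the remaining part of $h^i_\cusp(q)$, so the question of whether $\alpha_n$ is the exponent of the whole cuspidal cohomology stays open. Our theorems use Arthur's classification \cite{A}, and therefore share its dependence on the twisted weighted fundamental lemma; see \cite{AGIKMS}.

\subsection{Outline of proof}

Let $G$ be the split group $SO(2m+1)$ if $n$ is even, and $Sp(2m)$ if $n$ is odd. Each element of $\cS(q)$ is the parameter of a packet of automorphic representations of $G$. Let $U$ be a maximal unipotent subgroup of $G$, let $J(q) \subset G(\widehat{\Z})$ be the preimage of $U(\Z/q)$, and let $\psi$ be a nondegenerate character of $U(\Z/q)$. The index of $J(q)$ is $I(q)$. We study the automorphic forms that transform under $J(q)$ by $\psi$, in three steps.

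\medskip
\noindent
{\bf Step 1:} Show that if $p^k \| q$, a representation of $G(\Q_p)$ has a line of such vectors when it is generic of depth at most $k-1$, and has none otherwise.

\noindent
{\bf Step 2:} Deduce upper bounds for the number of self-dual cusp forms of every type.

\noindent
{\bf Step 3:} Compute the Euler characteristic at level $(J(q),\psi)$, and remove the contributions of the boundary and of the composite parameters.
\medskip

In Step 1 we approximate the Whittaker functional by a family of compact open subgroups, as Rodier did \cite{Ro}, and move along the family using the Kostant slice. The argument is a $p$-adic counterpart of Raskin's construction for loop groups \cite{Ra}. The existence of the vectors was proved for $GL(n)$ by Assing, Blomer and Nelson \cite{ABN} using types, and for depth zero supercuspidals by DeBacker and Reeder \cite{DR}. In Step 3 we control the composite parameters by multiplicities on the smaller groups from which they come, which is the method used by Marshall for unitary groups \cite{Ma1, Ma2}. Theorem \ref{growththm} follows from Theorem \ref{countthm} because each $\pi \in \cS(q)$ satisfies $\dim \pi_f^{K(q)} = q^{n(n-1)/2 + o(1)}$.

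Small primes are excluded because both Step 1 and the results that we quote on the preservation of depth require large residue characteristic.

\section{The endoscopic classification for classical groups}
\label{secclass}

This section collects the published results that we need.

\subsection{Groups and filtrations}
\label{secgroups}

By a classical group we mean one of the split groups $Sp(2r)$ and $SO(2r+1)$, or the quasi-split group $SO(2r)^\eta$ attached to a character $\eta$ with $\eta^2 = 1$. We always take $r \le m$. The standard representation of the dual group has dimension $a = 2r+1$, $2r$, and $2r$ respectively.

Let $G$ be a classical or general linear group. We fix a rational pinning $(B = TU, \{ e_\alpha \})$, and let $B^-$ be the opposite Borel subgroup. Over $\Q_p$, the pinning determines a special point $x_0$ in the apartment of $T$. We write $G_{x,s}$ and $\g_{x,s}$ for the Moy--Prasad filtrations \cite{MP}, with the valuation normalized by $v(p) = 1$. If $G$ is unramified, then $G_{x_0,0} = G(\Z_p)$ is hyperspecial, and $G_{x_0,(k-1)+}$ is the kernel of reduction modulo $p^k$.

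The depth of an irreducible representation is the least $s$ for which some $G_{x,s+}$ fixes a nonzero vector. For an irreducible representation of $GL(a,\Q_p)$ and $k \ge 1$, having a $K(p^k)$-fixed vector is equivalent to having depth at most $k-1$, because all vertices of the building are conjugate. By \cite{ABPS}, this is in turn equivalent to the Langlands parameter having depth at most $k-1$.

\subsection{Local packets}

Let $G$ be classical. Arthur \cite[Theorem 1.5.1]{A} partitions the tempered dual of $G(\Q_p)$ into packets $\Pi_\phi$. We let $\pi_\phi$ be the representation of $GL(a,\Q_p)$ with parameter $\phi$. For $SO(2r)^\eta$, representations are taken up to the outer automorphism fixing the pinning, which preserves every property that we use.

\begin{prop}
\label{packets}
Let $\phi$ be a tempered parameter.
\begin{enumerate}[(a)]
\item If $G$ is unramified, then $\Pi_\phi$ has one member with a $G(\Z_p)$-fixed vector when $\phi$ is unramified, and none otherwise.
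\item For each Whittaker datum, $\Pi_\phi$ has a generic member.
\item If $p > p_0$, the depth of each member of $\Pi_\phi$ is at most that of $\phi$.
\end{enumerate}
If $G$ is $Sp(2r)$ or $SO(2r+1)$, the following also hold.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item The generic member in (b) is unique.
\item If $p > p_0$ and some member of $\Pi_\phi$ has a $G_{x_0,(k-1)+}$-fixed vector, then $\pi_\phi$ has a $K(p^k)$-fixed vector.
\item A local Arthur packet whose parameter is nontrivial on Arthur's $SL(2,\C)$ has no generic member.
\end{enumerate}
\end{prop}

Part (a) holds because the unramified tempered packets consist of the constituents of the unitary unramified principal series. Part (b) is \cite[Proposition 8.3.2]{A}, part (c) is \cite[Corollary 10.6.4]{GV}, part (d) is in \cite{At}, and part (f) is in \cite{HLL}. Part (e) is proved in \cite[\S 8]{GV}: the characteristic functions of the two congruence subgroups correspond under twisted transfer up to a nonzero scalar, and the trace of the first on $\Pi_\phi$ is positive.

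\subsection{Regular cusp forms}
\label{secregular}

For $w \in \frac12 \Z$ with $w > 0$, let $\rho_w$ be the representation of $W_\R$ induced from $z \mapsto (z/\overline{z})^w$. It is irreducible. It is orthogonal if $w \in \Z$, and symplectic otherwise.

Let $\mu$ be a self-dual cuspidal representation of $GL(a,\A)$, and let $r = \lfloor a/2 \rfloor$. Let $w = (w_1 > \dots > w_r > 0)$, where the $w_j$ all lie in $\Z$, or $a$ is even and they all lie in $\frac12 + \Z$. We call $\mu$ \emph{regular of weight $w$} if its infinitesimal character consists of the $\pm w_j$, together with $0$ when $a$ is odd. By \cite[Lemme 4.9]{Cl}, the parameter of $\mu_\infty$ is then $\bigoplus \rho_{w_j}$, plus a character if $a$ is odd. By \cite[Theorem 1.2]{Ca}, applied to a twist of an imaginary quadratic base change, $\mu$ is tempered at every place.

A self-dual cuspidal representation of $GL(n,\A)$ has cohomology with trivial coefficients exactly when it is regular with $w_j = (n+1)/2 - j$. Its $(\mathfrak{sl}_n, SO(n))$-cohomology is then nonzero in precisely the degrees \eqref{range}, and the dimensions depend only on $n$ and the degree \cite[Lemme 3.14]{Cl}.

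\subsection{The global classification}
\label{secglobal}

The discrete spectrum of a classical group $G$ is decomposed in \cite[Theorem 1.5.2]{A} according to formal sums $\boxplus \, \mu_j \boxtimes \nu_j$. Here $\mu_j$ is a self-dual cusp form and $\nu_j$ is an irreducible representation of $SL(2,\C)$. Such a parameter is \emph{generic} if every $\nu_j$ is trivial. For $Sp(2r)$ and $SO(2r+1)$, each member of a generic global packet occurs at most once.

Suppose that $\mu$ is regular of weight $w$ with central character $\eta$, and that $\eta = 1$ if $a$ is odd. By \cite[Theorems 1.4.1 and 1.4.2]{A}, $\mu$ is by itself a parameter for a unique classical group $G_\mu$, and the type of this group can be read from $\mu_\infty$. It is $Sp(2r)$ if $a$ is odd, $SO(2r+1)$ if the $w_j$ are not integers (which forces $\eta = 1$), and $SO(2r)^\eta$ otherwise. The component group of this parameter is trivial, so every member of its packet is automorphic.

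The packet of $\mu$ at infinity consists of discrete series. Let $V_w$ be the irreducible algebraic representation of $G_\mu$ with infinitesimal character $w$; for $SO(2r)^\eta$ we add to it the one with $w_r$ replaced by $-w_r$. Let $K_\infty$ be a maximal compact subgroup of $G_\mu(\R)$. Each member of the packet at infinity has one-dimensional $(\g,K_\infty)$-cohomology with coefficients in $V_w$, lying in the middle degree \cite[II.5]{BW}. Finally, a discrete automorphic representation that is tempered at infinity is cuspidal \cite{Wa}.

\section{Reduction to a count of parameters}

\subsection{Notation}
\label{secnotation}

Implied constants may depend on $n$, $\epsilon$, and the weights, but not on $q$ or its prime factors. We often use the fact that $\prod_{p^k \| q} Ck^C \ll q^\epsilon$ for fixed $C$.

Let $G$ be as in Section \ref{secgroups}, let $p > p_0$, and let $k \ge 1$. We identify $\g$ with its dual by the trace form $\langle \, , \rangle$. Let $f \in \g$ be the sum of negative simple root vectors that satisfies $\langle f, e_\alpha \rangle = 1$ for all simple $\alpha$. Fix a character $\psi_0$ of $\Q_p$ that is trivial on $p\Z_p$ but not on $\Z_p$, and define
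\[
\psi_p(u) = \psi_0( p^{1-k} \langle f, \log u \rangle ) \quad (u \in U(\Q_p)), \qquad J_p = (U \cap G_{x_0,0}) \, G_{x_0,(k-1)+}.
\]
Then $\psi_p$ is a nondegenerate character of $U(\Q_p)$. It is trivial on $U \cap G_{x_0,(k-1)+}$, and so defines a character of $J_p$ that is trivial on $G_{x_0,(k-1)+}$. We write $\sigma^{J_p,\psi_p}$ for the space of vectors in $\sigma$ on which $J_p$ acts by this character.

Now let $G$ be classical and unramified outside the admissible integer $q$. We put $J(q) = \prod J_p$ and $\psi = \prod \psi_p$, using the definitions above when $p^k \| q$, and taking $J_p = G(\Z_p)$ and $\psi_p = 1$ when $p \nmid q$. Let
\[
Y_q = G(\Q) \backslash G(\A) / K_\infty J(q).
\]
For $p | q$ the group $J_p$ is pro-$p$, and $G(\Q)$ has no element of order $p$. The arithmetic groups defining $Y_q$ are therefore torsion free. Let $H^*_q$ be the cohomology of $Y_q$ with coefficients in the local system attached to $V_w$ and $\psi^{-1}$. By \cite{Bo}, it contains
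\begin{equation}
\label{cuspsum}
H^*_{q,\cusp} = \bigoplus_{\sigma \text{ cuspidal}} H^*(\g,K_\infty; \sigma_\infty \otimes V_w) \otimes \sigma_f^{J(q),\psi},
\end{equation}
where each $\sigma$ is repeated according to its multiplicity.

\subsection{Reduction of Theorem \ref{growththm} to the count}
\label{secreduction}

Let $w = (w_1 > \dots > w_m > 0)$ with $w_j \in (n+1)/2 + \Z$. Let $\cS_w(q)$ be the set of self-dual cuspidal representations of $GL(n,\A)$ that are regular of weight $w$, have level $q$, and have trivial central character. We shall prove the following, which is Theorem \ref{countthm} when $V_w$ is trivial.

\begin{theorem}
\label{mainthm}
For admissible $q$ we have
\[
\# \cS_w(q) = c_n \dim V_w \cdot I(q) + O(q^{m^2+m-1/2+\epsilon}).
\]
\end{theorem}

We also need a local estimate, which is proved in Section \ref{secfixed}. Put $D = n(n-1)/2$.

\begin{prop}
\label{fixedprop}
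Let $p > p_0$ and $k \ge 1$, and let $\pi$ be an irreducible generic representation of $GL(n,\Q_p)$ with $\pi^{K(p^k)} \neq 0$. Then $p^{kD} \ll \dim \pi^{K(p^k)} \ll k^{n-1} p^{kD}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{growththm}]
The space $GL(n,\Q) \backslash GL(n,\A) / \R_{>0} SO(n) K(q)$ consists of $\varphi(q)$ copies of the locally symmetric space of $\Gamma(q)$. Hence
\[
h^i_\cusp(q) = \frac{1}{\varphi(q)} \sum_\pi \dim H^i(\mathfrak{sl}_n, SO(n); \pi_\infty) \dim \pi_f^{K(q)},
\]
where $\pi$ runs over the cuspidal representations that are trivial on $\R_{>0}$. By definition, $h^i_\sd(q)$ is the part of this sum coming from twists of self-dual representations by characters $\chi$ modulo $q$.

A self-dual $\pi$ that contributes has trivial central character if $n$ is even. If $n$ is odd, its twist by its central character does. The contributing representations are therefore the $\pi \otimes \chi$ with $\pi \in \cS(q)$. The central character of $\pi \otimes \chi$ is $\chi^n$, so each of them arises from $O(q^\epsilon)$ pairs $(\pi,\chi)$. Twisting does not change the summand, which is $q^{D+o(1)}$ by Proposition \ref{fixedprop}. Theorem \ref{mainthm} now gives
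\[
h^i_\sd(q) = q^{D + o(1)} \# \cS(q) = q^{D + m^2 + m + o(1)}. \qedhere
\]
\end{proof}

\section{Controlling a single representation}
\label{seclocal}

In this section $G$ is a classical group or $GL(n)$ over $\Q_p$, with $p > p_0$. We fix $k \ge 1$, and write $J$ and $\psi$ for $J_p$ and $\psi_p$. Our main goal is the following.

\begin{prop}
\label{localprop}
Let $\sigma$ be an irreducible smooth representation of $G(\Q_p)$. Then $\dim \sigma^{J,\psi} = 1$ if $\sigma$ is $\psi$-generic and has depth at most $k-1$, and $\sigma^{J,\psi} = 0$ otherwise.
\end{prop}

\subsection{A family of compact subgroups}

Let $\rho^\vee$ be half the sum of the positive coroots. For real $t \ge k$, define
\[
x_t = x_0 + (t-k) \rho^\vee, \qquad U_t = U \cap G_{x_t,0}, \qquad B_t = B^- \cap G_{x_t,(t-1)+}.
\]
Our convention is that an element with coordinate $y$ in an absolute root group of height $h$ has level $v(y) + (t-k)h$ at $x_t$. As $t \to \infty$, the groups $U_t$ increase to $U(\Q_p)$, and the $B_t$ decrease to $1$.

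Both families are right continuous step functions of $t$. Their jumps are rational numbers with denominators bounded in terms of $n$, and hence prime to $p$. For $t > k$, their left limits are
\[
U_{t-} = U \cap G_{x_t,0+}, \qquad B_{t-} = B^- \cap G_{x_t,t-1}.
\]

Let $\sigma_t$ be the space of vectors that are fixed by $B_t$ and on which $U_t$ acts by $\psi$, and define $\sigma_{t-}$ in the same way. The simple root coordinates of an element of $U \cap G_{x_t,(t-1)+}$ have valuation greater than $k-1$, so $\psi$ is trivial on this subgroup of $U_t$. The Iwahori factorization then shows that $G_{x_t,(t-1)+}$ fixes $\sigma_t$. In particular, $\sigma_k = \sigma^{J,\psi}$.

Let $t > k$ be a jump, and put $x = x_t$ and $s = t-1 > 0$. The group $G_{x,s}/G_{x,s+}$ is isomorphic to $\g_{x,s}/\g_{x,s+}$, and its characters are given by $\psi_0(\langle X, \cdot \rangle)$ for $X \in \g_{x,-s}/\g_{x,(-s)+}$. A character is \emph{degenerate} if the coset $X$ contains a nilpotent element. Let $\cX$ be the set of characters that agree with $\psi$ on $U \cap G_{x,s}$. It contains the character $\xi_0$ given by $X_0 = p^{1-k} f$, which is trivial on $B_{t-}$.

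\begin{lemma}
\label{slice}
The group $U_t/U_{t-}$ acts freely on $\cX$ by conjugation. Every degenerate element of $\cX$ lies in the orbit of $\xi_0$.
\end{lemma}

\begin{proof}
The elements of $\cX$ correspond to the cosets that meet $X_0 + \gb$, where $\gb$ is the Lie algebra of $B$. Choose a finite tame Galois extension $E/\Q_p$ that splits $G$ and contains an element $z$ with $v(z) = t$. Let $\kappa$ be its residue field. The map
\[
X \mapsto p^{-1} z \, \textup{Ad}( \rho^\vee( p^{-k} z ) ) X
\]
takes $\g(E)_{x,-s}$ onto the Chevalley lattice, preserves $\gb$ and nilpotence, and sends $X_0$ to $f$. It therefore identifies $\g(E)_{x,-s}/\g(E)_{x,(-s)+}$ with $\g(\kappa)$. Under this identification, $\cX$ is a subset of $f + \gb(\kappa)$ and its degenerate elements are nilpotent. The action of $U(E)_{x,0}/U(E)_{x,0+}$ becomes the adjoint action of $U(\kappa)$.

By Kostant's theorem \cite[\S 1]{Ko}, $f + \gb$ is a trivial $U$-torsor over the adjoint quotient of $\g$. This is an isomorphism of varieties over $\Q$ for the split form, so it remains true in characteristic $p > p_0$. Hence $U(\kappa)$ acts freely on $f + \gb(\kappa)$, which gives the first claim. It also follows that a degenerate $X$ is taken to $X_0$ by a unique element of $U(E)_{x,0}/U(E)_{x,0+}$. This element is Galois invariant because $X$ and $X_0$ are. As $E$ is tame, the Galois invariants of this quotient are $U_t/U_{t-}$.
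\end{proof}

\begin{lemma}
\label{step}
Let $t > k$ be a jump.
\begin{enumerate}[(a)]
\item Averaging over $U_t$ against $\psi^{-1}$ is an injective map $\sigma_{t-} \to \sigma_t$.
\item If $\sigma$ has depth at most $k-1$ and $\sigma_t \neq 0$, then $\sigma_{t-} \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the space of vectors that are fixed by $G_{x,s+}$ and on which $U_{t-}$ acts by $\psi$. It is preserved by $U_t$, and $\sigma_t$ is the subspace on which $U_t$ acts by $\psi$. It is also preserved by $G_{x,s}$, because $[G_{x,s}, G_{x,0+}] \subset G_{x,s+}$. Since $U \cap G_{x,s} \subset U_{t-}$, its decomposition under $G_{x,s}$ has the form
\[
W = \bigoplus_{\xi \in \cX} W_\xi,
\]
and we have $W_{\xi_0} = \sigma_{t-}$. By Lemma \ref{slice}, the translates of a nonzero vector in $W_{\xi_0}$ by representatives of $U_t/U_{t-}$ lie in distinct summands. This proves (a).

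In (b), we have $W_\xi \neq 0$ for some $\xi$. Because $s$ exceeds the depth of $\sigma$, the character $\xi$ is degenerate \cite[Theorem 3.5]{MP}. By Lemma \ref{slice}, some element of $U_t$ takes $W_\xi$ to $W_{\xi_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localprop}]
By Lemma \ref{step}(a), a nonzero vector in $\sigma_k$ has nonzero average against $\psi^{-1}$ over every $U_t$. It therefore has nonzero image in the space of $(U(\Q_p),\psi)$-coinvariants, which has dimension at most one. This shows that $\dim \sigma_k \le 1$, and that $\sigma$ is $\psi$-generic if $\sigma_k \neq 0$. In that case $\sigma$ also has depth at most $k-1$, as $G_{x_0,(k-1)+}$ fixes $\sigma_k$.

Conversely, suppose that $\sigma$ has depth at most $k-1$ and has a Whittaker functional $\lambda \neq 0$. Choose a vector $e$ with $\lambda(e) \neq 0$, and take $t$ so large that $B_t$ fixes $e$. By the Iwahori factorization, the average of $e$ over $U \cap G_{x_t,(t-1)+}$ is fixed by $G_{x_t,(t-1)+}$. As $U_t$ normalizes the latter group, a further average over $U_t$ against $\psi^{-1}$ lies in $\sigma_t$. Neither average changes the value of $\lambda$, so $\sigma_t \neq 0$. Applying Lemma \ref{step}(b) at the finitely many jumps in $(k,t]$ gives $\sigma_k \neq 0$.
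\end{proof}

\subsection{Fixed vectors for $GL(n)$}
\label{secfixed}

Proposition \ref{fixedprop} is the combination of the next two lemmas.

\begin{lemma}
If $\pi$ is as in Proposition \ref{fixedprop}, then $\dim \pi^{K(p^k)} \gg p^{kD}$.
\end{lemma}

\begin{proof}
Let $R = \Z/p^k$, and let $P_n = GL(n-1,R) \ltimes R^{n-1}$ be the mirabolic subgroup of $GL(n,R)$. The stabilizer in $GL(n-1,R)$ of the restriction of $\psi$ to $R^{n-1}$ is $P_{n-1}$. Clifford theory and induction on $n$ then show that $\Ind_{U(R)}^{P_n} \psi$ is irreducible. Its dimension is $p^{kD} \prod_{j=1}^{n-1} (1-p^{-j})$. By Proposition \ref{localprop} and Frobenius reciprocity, it embeds in $\pi^{K(p^k)}$.
\end{proof}

The upper bound uses Lapid's method \cite{La} for bounding the support of a Whittaker function. We include the proof because we need uniformity in $p$.

\begin{lemma}
Every irreducible representation $\pi$ of $GL(n,\Q_p)$ satisfies $\dim \pi^{K(p^k)} \ll k^{n-1} p^{kD}$.
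\end{lemma}

\begin{proof}
Embed $\pi$ in the representation induced from a supercuspidal representation $\otimes \pi_j$ of the Levi of a standard parabolic $Q$. The $K(p^k)$-fixed vectors in the induced representation have dimension
\[
[GL(n,\Z/p^k) : Q(\Z/p^k)] \prod_j \dim \pi_j^{K(p^k)},
\]
and the index is $O(p^{k \dim GL(n)/Q})$. We may therefore assume that $\pi$ is supercuspidal and $n \ge 2$.

Realize $\pi$ in its Whittaker model for an unramified additive character, and let $W$ be fixed by $K(p^k)$. It is determined by its restriction to $GL(n-1,\Q_p)$, which has compact support modulo the upper triangular unipotent subgroup. Write an element of this support in Iwasawa coordinates as $g = u \, \textup{diag}(p^{a_1}, \dots, p^{a_{n-1}}) \gamma$, and put $a_n = 0$. Invariance under $K(p^k)$ forces
\begin{equation}
\label{cone}
a_j - a_{j+1} \ge -k \quad (1 \le j \le n-1), \qquad \text{and so} \quad v(\det g) = \sum_j j(a_j - a_{j+1}) \ge -kD.
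\end{equation}
The same holds for $\widetilde{W}(g) = W(w_0 \, {}^t g^{-1})$, where $w_0$ is the long Weyl element.

Let $W'$ be a Whittaker function, for the inverse character, of an irreducible generic representation $\pi'$ of $GL(n-1,\Q_p)$. As $\pi$ is supercuspidal, the local $L$-factors of $\pi \times \pi'$ and its dual are $1$. The functional equation \cite{JPSS2} for the Rankin--Selberg integrals is therefore
\[
Z(1-s, \widetilde{W}, \widetilde{W}') = c \, p^{-Ns} Z(s,W,W'),
\]
where $c \neq 0$ and $N \ge 0$ is the conductor exponent. By \eqref{cone}, the left side involves $p^{-ls}$ only for $l \le kD$. Hence, if $l > kD$, the restriction of $W$ to $\{ v(\det g) = l \}$ pairs to zero with every $W'$. It vanishes by \cite[\S 3]{JPSS1}.

We conclude that $v(\det g) \le kD$ on the support. Together with \eqref{cone}, this leaves at most $(2kD+1)^{n-1}$ choices for the $a_j$. For each of them, $W$ is determined by its values as $\gamma$ runs over the cosets of the unipotent subgroup in $GL(n-1,\Z/p^k)$, and there are at most $p^{kD}$ of these.
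\end{proof}

\section{Summing over parameters}

In this section $q$ is admissible. We first prove an upper bound for cusp forms of all three types, and then use it to prove Theorem \ref{mainthm}.

\subsection{An upper bound}

\begin{prop}
\label{upperprop}
Fix $a \le n$ and $w$, and let $r = \lfloor a/2 \rfloor$. The number of self-dual cuspidal representations of $GL(a,\A)$ that are regular of weight $w$ and have level $q$ is $O(q^{r^2+r+\epsilon})$. If $a$ is even and the $w_j$ are integers, it is $O(q^{r^2+\epsilon})$.
\end{prop}

\begin{proof}
There are $O(q^\epsilon)$ choices for the central character $\eta$, which settles the case $a = 1$. We now fix $\eta$, and if $a$ is odd we twist so that $\eta = 1$. All the representations $\mu$ under consideration then have the same group $G = G_\mu$, which is unramified outside $q$.

For each $\mu$, choose a member $\sigma$ of its packet that is spherical at $p \nmid q$ and $\psi_p$-generic at $p | q$, using Proposition \ref{packets}(a) and (b). If $p^k \| q$, then $\sigma_p$ has depth at most $k-1$ by Proposition \ref{packets}(c). Proposition \ref{localprop} gives $\sigma_f^{J(q),\psi} \neq 0$. By Section \ref{secglobal}, $\sigma$ contributes to \eqref{cuspsum}, and it determines $\mu$ by strong multiplicity one. The number of $\mu$ is therefore at most $\dim H^*_q$.

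If $\eta = 1$, then $Y_q$ covers a fixed orbifold of finite type, with degree $[G(\Z/q) : U(\Z/q)] \le q^{\dim B}$. Hence $\dim H^*_q \ll q^{\dim B}$. We have $\dim B = r^2 + r$ for $Sp(2r)$ and $SO(2r+1)$, and $\dim B = r^2$ for $SO(2r)$, as required.

It remains to treat $G = SO(2r)^\eta$ with $\eta \neq 1$, where the bound must be uniform in $\eta$. The real group is fixed, as $\eta(-1) = (-1)^r$. If $r = 1$, then $Y_q$ is a finite set. If $r \ge 2$, its components are noncompact irreducible arithmetic manifolds, and by Gelander \cite[Theorem 1.5]{Ge} each is homotopy equivalent to a complex whose number of cells is bounded by a constant times its volume. In both cases we have $\dim H^*_q \ll \textup{vol}(Y_q)$.

The conductor $d$ of $\eta$ is a squarefree divisor of $q$. By the volume formula \cite{Pr, GG}, the quotient at level $\prod_p G_{x_0,0}$ has volume a constant times $d^{r-1/2} L(r,\eta)$, which is $O(d^{r-1/2+\epsilon})$. If $p^k \| q$ and $p \nmid d$, then $[G_{x_0,0} : J_p] \ll p^{kr^2}$. If $p | d$, the reductive quotient at $x_0$ is $SO(2r-1)$, whose Borel subgroup has dimension $r^2 - r$, and so
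\[
[G_{x_0,0} : J_p] \le p^{r^2-r} \, [B^- \cap G_{x_0,0+} : B^- \cap G_{x_0,(k-1)+}] = p^{kr^2 - r}.
\]
It follows that $\textup{vol}(Y_q) \ll q^{r^2+\epsilon} d^{-1/2}$.
\end{proof}

\subsection{The discrete spectrum}

From now on $w$ is as in Theorem \ref{mainthm}. We let $G$ be $SO(2m+1)$ if $n$ is even and $Sp(2m)$ if $n$ is odd. Let $\Pi_\infty$ be the packet of discrete series of $G(\R)$ with infinitesimal character $w$.

\begin{lemma}
\label{discrete}
Every discrete automorphic representation $\sigma$ of $G$ with infinitesimal character $w$ and $\sigma_f^{J(q),\psi} \neq 0$ is cuspidal. The space $H^*_{q,\cusp}$ lies in the middle degree, and
\[
\dim H^*_{q,\cusp} = \# \Pi_\infty \cdot \# \cS_w(q) + O(q^{m^2+m-1+\epsilon}).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{localprop}, $\sigma_p$ is generic for $p | q$. As $q > 1$, Proposition \ref{packets}(f) shows that $\sigma$ has a generic parameter $\phi = \mu_1 \boxplus \dots \boxplus \mu_l$. Each $\mu_j$ is regular, and their weights partition $w$. It follows that $\phi$ is tempered everywhere and $\sigma_\infty \in \Pi_\infty$, so $\sigma$ is cuspidal and contributes only in the middle degree. By Proposition \ref{packets}(a) and (e), $\phi$ is unramified at $p \nmid q$ and has depth at most $k-1$ at $p^k \| q$. The same is true of its summands, so each $\mu_j$ has level $q$.

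Conversely, let $\phi$ be any generic parameter whose summands have these properties. At each prime $p$, exactly one member $\sigma_p$ of the local packet has $\sigma_p^{J_p,\psi_p} \neq 0$, and this space is a line. This follows from Proposition \ref{packets}(a) if $p \nmid q$, and from Propositions \ref{packets}(b)--(d) and \ref{localprop} if $p | q$. Hence $\phi$ contributes at most $\# \Pi_\infty$ to the dimension of \eqref{cuspsum}, with equality if $l = 1$. The parameters with $l = 1$ are exactly the elements of $\cS_w(q)$.

It remains to count the parameters with $l \ge 2$. Let $r_j$ be the number of weights of $\mu_j$, so that $\sum r_j = m$. There are finitely many partitions of $w$, and we apply Proposition \ref{upperprop} to each part. If $n$ is even, every $r_j$ is positive, and the total exponent is $\sum (r_j^2 + r_j) \le m^2 + m - 2$. If $n$ is odd, exactly one summand, say $\mu_1$, has odd degree. The others have even degree and integral weights, so the total exponent is $r_1 + \sum r_j^2 \le m^2 + m - 1$.
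\end{proof}

\subsection{The boundary}

\begin{lemma}
\label{boundary}
We have $\dim H^*_q - \dim H^*_{q,\cusp} \ll q^{m^2+m-1/2+\epsilon}$.
\end{lemma}

\begin{proof}
A class that vanishes on the Borel--Serre boundary has a compactly supported representative, and hence a square integrable harmonic one. This comes from the discrete spectrum \cite{BG}, and so is cuspidal by Lemma \ref{discrete}. It therefore suffices to bound the cohomology of the boundary.

Let $M = \Ind_{U(\Z/q)}^{G(\Z/q)} \psi^{-1}$, which has dimension $I(q)$. Since $G(\A_f) = G(\Q) G(\widehat{\Z})$, we have $H^*_q = H^*(G(\Z), V_w \otimes M)$. The boundary cohomology is computed by a spectral sequence whose terms are $H^*(P(\Z), V_w \otimes M)$, where $P$ runs over the proper standard parabolic subgroups.

Let $U_P$ be the unipotent radical of $P$. The nilpotent group $U_P(\Z)$ acts unipotently on $V_w$ and semisimply on $M$, and it has no cohomology with coefficients in a nontrivial irreducible finite dimensional module. We may therefore replace $M$ by $M^{U_P(\Z)}$, which gives
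\[
\dim H^*(P(\Z), V_w \otimes M) \ll \dim M^{U_P(\Z)}.
\]
Every $U_P$ contains the highest root group $Z = \{ z(y) \}$. The right side is then at most the number of orbits of $Z(\Z/q)$ on $G(\Z/q)/U(\Z/q)$. By Burnside's lemma and the Chinese remainder theorem, it is enough to prove the following for $p^k \| q$: if $y \in \Z/p^k$ and $g \in G(\Z/p^k)$ are chosen uniformly at random, the probability that $z(y)$ fixes $gU$ is $O(p^{-k/2})$.

Realize $G$ in $GL(b)$, where $b = 2m$ or $2m+1$, using an antidiagonal form, so that $U$ is upper triangular. The first column $c = (c_1, \dots, c_b)$ of $g$ is uniformly distributed among the primitive isotropic vectors. If $z(y)$ fixes $gU$ then it fixes $c$, and this implies that $y c_b = 0$.

We claim that the probability that $c_b \equiv 0 \bmod p^l$ is $O(p^{-l/2})$ for $l \le k$. This is clear in the symplectic case. In the orthogonal case there are $\gg p^{l(b-1)}$ primitive isotropic vectors modulo $p^l$. If $c_b \equiv 0$, then $(c_2, \dots, c_{b-1})$ is a zero of a unimodular quadratic form, which may be diagonalized. A congruence $x^2 \equiv x' \bmod p^l$ has at most $2p^{l/2}$ solutions $x$, so there are at most $2p^{l(b-2)+l/2}$ such vectors $c$, which proves the claim. Summing over the valuation $j$ of $y$, the probability that we require is
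\[
\ll \sum_{j=0}^k p^{-j} p^{-(k-j)/2} \ll p^{-k/2}. \qedhere
\]
\end{proof}

\subsection{The Euler characteristic}

We now complete the proof of Theorem \ref{mainthm}. Harder's Gauss--Bonnet formula \cite{Ha}, in the form given by Gross \cite[Theorem 9.9]{Gr}, computes the orbifold Euler characteristic at level one:
\[
\chi(G(\Z)) = \frac{\tau(G) \, \# \Pi_\infty}{2^m} \prod_{j=1}^m \zeta(1-2j).
\]
Here $\tau(G)$ is the Tamagawa number, which equals $\tau_n$. The manifold $Y_q$ is a cover of degree $I(q)$, and our local system has rank $\dim V_w$. Therefore
\[
\Big| \sum_i (-1)^i \dim H^i_q \Big| = \# \Pi_\infty \cdot c_n \dim V_w \cdot I(q).
\]
By Lemmas \ref{discrete} and \ref{boundary}, the left side is $\# \Pi_\infty \cdot \# \cS_w(q) + O(q^{m^2+m-1/2+\epsilon})$. Dividing by $\# \Pi_\infty$ gives the theorem. \qed

\end{document}
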